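\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\def\C{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\h}{\mathrm h}
\newcommand{\wt}{\widetilde}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sl Proof:} }
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ar}{Ar}

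\title{Marked edges and the paracyclic structure\\ on the relative S-construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dyckerhoff, Kapranov, Schechtman and
Soibelman that the relative Waldhausen construction $S_\bullet(F)$ of a
spherical functor $F$ of stable $\infty$-categories is paracyclic. The whole
structure, coherences included, is produced formally from one full subcategory
of $S_1(F)$, that of counits. Sphericity is needed only to invert two functors.
One is the shifted cotwist, and the other is handled by the five lemma.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An exact functor $F:\A\to\B$ of stable $\infty$-categories has a relative
S-construction $S_\bullet(F)$, which is a simplicial $\infty$-category \cite{W}.
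The main result of \cite[Th.~3.2.1]{DKSS} says that for spherical $F$ it lifts
naturally to a paracyclic $\infty$-category. If $F$ is regarded as a perverse
schober on a disk \cite{KS}, the extra symmetry comes from turning the disk.
The purpose of this paper is to prove that theorem by elementary means.

The original proof first encodes $F$ by a $4$-periodic semiorthogonal
decomposition and develops mutations for such decompositions. It then defines a
model of $S_n(F)$ by eleven conditions on diagrams over an infinite poset, and
fills in these diagrams, one entry at a time, by left and right Kan extensions.
Heine \cite{He} has recently extended the theorem to spherical complexes of any
length. His argument passes through a generalization of the same model and uses
the mutation results of \cite[\S2.5]{DKSS}.

We work with the simplicial object $S_\bullet(F)$ itself. An edge of it is a
morphism $Fa\to b$. Call the edge \emph{marked} if it is a counit $FGb\to b$,
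where $G$ is right adjoint to $F$. We show that an $(n+1)$-simplex whose edge
$\{0,n+1\}$ is marked amounts to the same data as its last face, and also as its
$0$th face. Passing from one face to the other is the paracyclic rotation. Doubly
infinite strings of such simplices form a strict paracyclic object, so there are
no relations or coherences to verify. Moreover, the assertion for $n>1$ is a base
change of the one for $n=1$, and this is a short computation in $S_1(F)$.
The argument uses no mutations and no adjoint of $F$ other than $G$.

Several ingredients have a history. Making the symmetry visible by passing to an
infinite model is Lurie's method for the absolute S-construction
\cite[\S4.3]{Lu}, and the counit condition is among those imposed in
\cite{DKSS,He}. For $2$-Segal sets, Contreras, Mehta and Stern \cite[\S4]{CMS}
showed that a paracyclic structure amounts to a nondegenerate trace, which is
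the role played here by the marked edges. The construction of
\S\ref{ss:bands} is, in the case of sets, the right adjoint studied by Lachman
\cite[\S6]{La}, who proves a horn-filling counterpart of Proposition
\ref{prop:crit}. Our functor $\tau$ is a formula for the relative suspension of
\cite[\S2.5]{DKSS}, and the idea of squaring it is taken from the proof of
\cite[Prop.~2.5.12]{DKSS}. Our contribution is to show that, once combined
through base change, these observations prove the whole theorem.

\medskip

Chapter \ref{s:sph} contains the computation with $\tau$. Chapter \ref{s:para}
gives a criterion for a simplicial $\infty$-category to be paracyclic. In Chapter
\ref{s:S} we apply it to $S_\bullet(F)$ and obtain Theorem \ref{thm:main}, which
is part (i) of \cite[Th.~3.2.1]{DKSS}. Part (ii), the formulation through
semiorthogonal decompositions, is deduced in Theorem \ref{thm:sod}. Neither proof
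uses any result of \cite{DKSS,He,CMS,La,Lu}.


\section{Spherical adjunctions}\label{s:sph}

\subsection{Reminder on $\infty$-categories and adjunctions}

\paragraph{Isofibrations.}
Our $\infty$-categories are quasi-categories, and posets are identified with
their nerves. A full subcategory is \emph{strictly full} if it is closed under
equivalence of objects. An \emph{isofibration} is a fibration between
$\infty$-categories in the Joyal model structure. We use the following standard
facts freely, see \cite{HTT,RV}.
\begin{itemize}
\item For an $\infty$-category $\D$ and simplicial sets $K'\subset K$, the
restriction $\Fun(K,\D)\to\Fun(K',\D)$ is an isofibration. Isofibrations are
preserved by composition, base change and restriction to strictly full
subcategories.
\item A fiber product along an isofibration is a homotopy fiber product.
\item An isofibration which is an equivalence is a trivial Kan fibration.
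\end{itemize}

\paragraph{Twist and cotwist.}
Let $F:\A\to\B$ be an exact functor of stable $\infty$-categories with a right
adjoint $G$ (necessarily exact), unit $u:\Id\to GF$ and counit $c:FG\to\Id$. Put
\[
T_\A=\Cof(u):\A\to\A,\qquad T_\B=\Fib(c):\B\to\B .
\]
As in \cite[\S1.4]{DKSS}, we call $F$ \emph{spherical} if $T_\A$ and $T_\B$ are
equivalences.

\paragraph{Transposition.}
Let $\E=\A\times_\B\Fun(\Delta^1,\B)$ be the $\infty$-category of triples
$(a,b,f:Fa\to b)$, and let $\E'=\Fun(\Delta^1,\A)\times_\A\B$ be that of triples
$(a,b,g:a\to Gb)$. For any adjunction, the functor
\begin{equation}\label{eq:transp}
\E'\longrightarrow\E,\qquad (a,b,g)\mapsto(a,b,c_b\circ Fg)
\end{equation}
is an equivalence over $\A\times\B$, see \cite[Prop.~4.1.1]{RV}. We call $g$ the
\emph{transpose} of $f=c_b\circ Fg$.

\subsection{The rotation functor}\label{ss:tau}

\paragraph{Four embeddings.}
The $\infty$-category $\E$ is stable, with finite limits and colimits computed on
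the components $a$ and $b$. Its mapping spaces are
\[
\Map\bigl((a,b,f),(a',b',f')\bigr)\simeq
\Map(a,a')\times^h_{\Map(Fa,b')}\Map(b,b').
\]
By this formula and its analog for $\E'$, the exact functors
\[
Pa=(a,0,0),\qquad Qb=(0,b,0),\qquad La=(a,Fa,\Id),\qquad Rb=(Gb,b,c_b)
\]
are fully faithful, and
\begin{equation}\label{eq:orth}
\Ext^*(Qb,Pa)=0,\qquad \Ext^*(La,Qb)=0 .
\end{equation}
Here $\Ext^k(x,y)=\pi_0\Map(x,y[k])$ for $k\in\ZZ$. Every object $x=(a,b,f)$ lies
in two exact triangles
\begin{equation}\label{eq:tri}
Qb\longrightarrow x\longrightarrow Pa,\qquad\quad
La\xrightarrow{\ \varepsilon\ }x\longrightarrow Q(\Cof f),
\end{equation}
where $\varepsilon$ is the natural morphism with components $(\Id,f)$.

\paragraph{The functor $\tau$.}
For $x=(a,b,f)$ with transpose $g:a\to Gb$, we set
\begin{equation}\label{eq:tau}
\tau(x)=\Cof\bigl\{La\xrightarrow{\ Lg\ }LGb\xrightarrow{\ \varepsilon\ }Rb\bigr\},
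\end{equation}
the cofiber of the composite. By \eqref{eq:transp} this defines a functor
$\tau:\E\to\E$. It is exact, being the cofiber of a morphism of exact functors.
The two components of $\tau(x)$ are $\Cof(g)$ and $\Cof(f)$. We have equivalences
of functors
\begin{equation}\label{eq:values}
\tau P\simeq L[1],\qquad \tau Q\simeq R,\qquad
\tau L\simeq PT_\A,\qquad \tau R\simeq QT_\B[1].
\end{equation}
The first two are \eqref{eq:tau} with $b=0$, resp.\ $a=0$. The last two are read
off from the components, since $(g,f)=(u_a,\Id)$ for $x=La$ and
$(g,f)=(\Id,c_b)$ for $x=Rb$.

\begin{prop}\label{prop:tau}
If $F$ is spherical, then $\tau$ is an equivalence.
\end{prop}

\pf It is enough to show that $\sigma=\tau^2$ is an equivalence. By
\eqref{eq:values},
\begin{equation}\label{eq:sigma}
\sigma P\simeq PT_\A[1],\qquad \sigma Q\simeq QT_\B[1],\qquad
\sigma L\simeq LT_\A[1].
\end{equation}
Call a pair $(x,y)$ \emph{good} if $\sigma:\Ext^*(x,y)\to\Ext^*(\sigma x,\sigma y)$
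is bijective. By the five lemma, goodness is closed under extensions in each
variable. The pairs $(Qb,Qb')$ and $(La,La')$ are good, because
$Q,\sigma Q,L,\sigma L$ are fully faithful. The pairs $(Qb,Pa)$ and $(La,Qb)$ are
good, because source and target vanish by \eqref{eq:orth} and \eqref{eq:sigma}.

The first triangle in \eqref{eq:tri} now shows that all pairs $(Qb,y)$ are good,
and the second that all pairs $(La,y)$ are good. Applying the second triangle in
the first variable, we find that all pairs are good. So $\sigma$ is fully
faithful. Its essential image is therefore closed under extensions. It contains
all $Pa$ and $Qb$ by \eqref{eq:sigma}, so it is the whole of $\E$. \qed


\section{Paracyclic structures from marked edges}\label{s:para}

\subsection{Perfect markings}\label{ss:bands}

\paragraph{Paracyclic objects.}
The \emph{paracyclic category} $\Lambda_\infty$ has objects $\co n$, $n\ge0$. A
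morphism $\co m\to\co n$ is a monotone map $s:\ZZ\to\ZZ$ with
$s(i+m+1)=s(i)+n+1$. The morphisms taking $[m]=\{0,\dots,m\}$ into $[n]$ form a
copy of $\Delta$. A \emph{simplicial}, resp.\ \emph{paracyclic},
\emph{$\infty$-category} is a strict contravariant functor from $\Delta$, resp.\
$\Lambda_\infty$, to simplicial sets, whose values are $\infty$-categories.

\begin{defi}
A \emph{marking} of a simplicial $\infty$-category $X_\bullet$ is a strictly full
subcategory $\M\subset X_1$. For $n\geq 0$, let $X^\M_{n+1}\subset X_{n+1}$ be the
preimage of $\M$ under restriction to the edge $\{0,n+1\}$. The marking is
\emph{perfect} if both functors
\begin{equation}\label{eq:span}
X_n\xleftarrow{\ \partial_{n+1}\ }X^\M_{n+1}\xrightarrow{\ \partial_0\ }X_n
\end{equation}
are trivial Kan fibrations for every $n\ge0$.
\end{defi}

\paragraph{Bands.}
Let the \emph{band} $K_n$ be the simplicial subset of the nerve of $(\ZZ,\le)$
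formed by the chains $i_0\le\dots\le i_k$ with $i_k-i_0\le n+1$. Its edges
$\{i,i+n+1\}$ will be called \emph{long}. A morphism $\co m\to\co n$ maps $K_m$ to
$K_n$ and long edges to long edges.

Given a marking $\M$ of $X_\bullet$, form the ordinary limit of simplicial sets
below, and let
\[
\wt X_n\ \subset\ \varprojlim_{\Delta^k\to K_n}X_k
\]
be the simplicial subset on which the components at all long edges lie in $\M$.
By the preceding sentence on morphisms, $\wt X_\bullet$ is a strict contravariant
functor on $\Lambda_\infty$. The simplices $\Delta^{[n]}\subset K_n$ are preserved
by the morphisms of $\Delta$, so projection to them is a morphism of simplicial
objects
\[
\pi:\wt X_\bullet|_{\Delta^{\mathrm{op}}}\longrightarrow X_\bullet .
\]

\begin{prop}\label{prop:crit}
If $\M$ is perfect, then each $\pi:\wt X_n\to X_n$ is a trivial Kan fibration.
Thus $\wt X_\bullet$ is a paracyclic $\infty$-category lifting $X_\bullet$.
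\end{prop}

\pf The band $K_n$ is the union of the $(n+1)$-simplices on the vertex sets
$\{i,\dots,i+n+1\}$, $i\in\ZZ$, and each of them has exactly one long edge. The
indices $i$ of those containing a given simplex of $K_n$ form an interval. Hence
$K_n$ is obtained just by gluing the $0$th face of each to the last face of the
next. It follows that
\begin{equation}\label{eq:strings}
\wt X_n=\Bigl\{(z_i)\in\prod_{i\in\ZZ}X^\M_{n+1}\ \Big|\
\partial_0z_i=\partial_{n+1}z_{i+1}\text{ for all }i\Bigr\},
\qquad \pi(z)=\partial_{n+1}z_0 .
\end{equation}
A lifting problem for $\pi$ against a monomorphism can now be solved one
component at a time. We find $z_0,z_1,z_2,\dots$ by the lifting property of
$\partial_{n+1}$, and then $z_{-1},z_{-2},\dots$ by that of $\partial_0$. \qed

\subsection{Reduction to edges and triangles}

For a nonempty finite linearly ordered set $I$, write $X_I$ for the value of
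$X_\bullet$ on $I$. For $n\ge1$ consider the following two of the $2$-Segal
squares of \cite{DK}:
\begin{equation}\label{eq:squares}
\begin{tikzcd}
X_{\{0,\dots,n+1\}}\ar[r]\ar[d,"\partial_{n+1}"']&X_{\{0,n,n+1\}}\ar[d,"\partial_2"]\\
X_{\{0,\dots,n\}}\ar[r]&X_{\{0,n\}}
\end{tikzcd}
\qquad\quad
\begin{tikzcd}
X_{\{0,\dots,n+1\}}\ar[r]\ar[d,"\partial_0"']&X_{\{0,1,n+1\}}\ar[d,"\partial_0"]\\
X_{\{1,\dots,n+1\}}\ar[r]&X_{\{1,n+1\}}
\end{tikzcd}
\end{equation}

\begin{lem}\label{lem:red}
Assume that the face maps of $X_\bullet$ are isofibrations and that the squares
\eqref{eq:squares} are homotopy Cartesian. If the functors \eqref{eq:span} are
equivalences for $n=0,1$, then $\M$ is perfect.
\end{lem}

\pf Both top arrows in \eqref{eq:squares} retain the edge $\{0,n+1\}$, so under
each of them $X^\M_{n+1}$ is the preimage of $X^\M_2$. Therefore the functors
\eqref{eq:span} for $n\ge1$ are homotopy base changes of those for $n=1$. So they
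are equivalences for all $n$. They are also isofibrations, hence trivial Kan
fibrations. \qed


\section{The paracyclic S-construction}\label{s:S}

\subsection{Reminder on the relative S-construction}

\paragraph{Definitions.}
Let $I$ be a nonempty finite linearly ordered set, and let
$\Ar(I)\subset I\times I$ be the poset of pairs $i\le j$. For a stable
$\infty$-category $\D$, the full subcategory $S_I\D\subset\Fun(\Ar(I),\D)$
consists of the diagrams $(d_{ij})$ such that all $d_{ii}$ are zero and the square
on $d_{ij},d_{il},d_{kj},d_{kl}$ is biCartesian whenever $i\le k\le j\le l$. The
restrictions to the first row and to the last column,
\begin{equation}\label{eq:row}
S_I\D\longrightarrow\Fun(I\smallsetminus\{\min I\},\D),\qquad
S_I\D\longrightarrow\Fun(I\smallsetminus\{\max I\},\D),
\end{equation}
are equivalences, by \cite[Lem.~1.2.2.4]{HA} and its dual.

Put $I^\rhd=I\sqcup\{\infty\}$, with $\infty$ maximal. The \emph{relative
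S-construction} of an exact functor $F:\A\to\B$ is the simplicial
$\infty$-category
\begin{equation}\label{eq:SF}
S_I(F)=S_I\A\times_{S_I\B}S_{I^\rhd}\B,
\end{equation}
with the conventions of \cite[\S3.1]{DKSS}. This is a homotopy fiber product,
since $S_{I^\rhd}\B\to S_I\B$ is an isofibration. An object consists of a diagram
$(a_{ij})$ in $\A$ and an extension of $(Fa_{ij})$ by a last column, whose entry
at $(i,\infty)$ we denote by $b_i$.

\paragraph{Two formal properties.}
The next lemma is a part of the known $2$-Segal property
\cite[\S3.3]{DKSS}. It has a direct proof.

\begin{lem}\label{lem:segal}
The face maps of $S_\bullet(F)$ are isofibrations, and the squares
\eqref{eq:squares} for $S_\bullet(F)$ are homotopy Cartesian.
\end{lem}

\pf The subcategory $S_I(F)$ is strictly full in
\[
D_I=\Fun(\Ar(I),\A)\times_{\Fun(\Ar(I),\B)}\Fun(\Ar(I^\rhd),\B).
\]
For $J\subset I$, the restriction $D_I\to D_J$ is the composite of base changes of
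the isofibrations
\[
\Fun(\Ar(I^\rhd),\B)\to\Fun(\Ar(I)\cup\Ar(J^\rhd),\B)
\quad\text{and}\quad
\Fun(\Ar(I),\A)\to\Fun(\Ar(J),\A),
\]
the union being that of nerves. This proves the first claim.

Next, put $N_I=\Fun(I,\D)$. In the left square \eqref{eq:squares} for $N$, both
vertical arrows forget the last arrow of a chain. So both are homotopy base
changes of $N_{\{n,n+1\}}\to N_{\{n\}}$, and the square is homotopy Cartesian. The
same argument applies if $0$ is deleted from all four index sets. Symmetrically,
the right square for $N$ is homotopy Cartesian, with or without the index $n+1$.
By \eqref{eq:row}, the squares for $I\mapsto S_I\D$ are equivalent to those for
$N$ with these deletions, and the squares for $I\mapsto S_{I^\rhd}\D$ to those
without. So the second claim holds for the three terms of the homotopy fiber
product \eqref{eq:SF}, and hence for $S_\bullet(F)$. \qed

\subsection{The case of a spherical functor}

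\paragraph{The main result.}
Restriction to the first row gives equivalences $S_0(F)\simeq\B$ and
$S_1(F)\simeq\E$, which we use as identifications. Suppose that $F$ has a right
adjoint, and let $\M\subset S_1(F)$ be the essential image of $R$. It consists of
the $(a,b,f)$ whose transpose $a\to Gb$ is invertible. Equivalently, $f$ induces
equivalences $\Map(a',a)\to\Map(Fa',b)$ for all $a'\in\A$. So the marking $\M$,
and with it the paracyclic object $\wt S_\bullet(F)$ of \S\ref{ss:bands}, depends
on $F$ alone and involves no choices.

\begin{thm}\label{thm:main}
Let $F:\A\to\B$ be a spherical functor of stable $\infty$-categories. Then $\M$ is
a perfect marking. Consequently $\wt S_\bullet(F)$ is a paracyclic
$\infty$-category, and
\[
\pi:\wt S_\bullet(F)|_{\Delta^{\mathrm{op}}}\longrightarrow S_\bullet(F)
\]
is a trivial Kan fibration, in particular an equivalence, in each degree.
\end{thm}

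\pf By Proposition \ref{prop:crit} and Lemmas \ref{lem:red} and \ref{lem:segal},
we need only show that the functors \eqref{eq:span} are equivalences for $n=0,1$.

\smallskip
\emph{The case $n=0$.} The faces $\partial_1$ and $\partial_0$ of an edge are $b_0$
and $b_1\simeq\Cof\{Fa_{01}\to b_0\}$. Composed with the equivalence $R:\B\to\M$,
they become $\Id$ and $\Cof(c)\simeq T_\B[1]$. Both are equivalences.

\smallskip
\emph{The case $n=1$.} The $\B$-valued diagram of an object $z\in S_2(F)$ contains
the rectangle on the left below. Together with the $a_{ij}$, it determines the
square in $\E$ on the right, functorially in $z$. Here $g$ is the arrow
$a_{01}\to a_{02}$.
\[
\begin{tikzcd}
Fa_{01}\ar[r,"Fg"]\ar[d]&Fa_{02}\ar[r,"f"]\ar[d]&b_0\ar[d]\\
Fa_{11}\ar[r]&Fa_{12}\ar[r,"f'"]&b_1
\end{tikzcd}
\qquad\quad
\begin{tikzcd}
La_{01}\ar[r,"\varepsilon\circ Lg"]\ar[d]&(a_{02},b_0,f)=\partial_1z\ar[d]\\
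La_{11}\ar[r]&(a_{12},b_1,f')=\partial_0z
\end{tikzcd}
\]
The $\A$-component of the right square is the square of the $a_{ij}$, and its
$\B$-component is the outer rectangle on the left. Both are biCartesian, and
$a_{11}$ is zero. Thus, naturally in $z$,
\begin{equation}\label{eq:faces}
\partial_2z\simeq(a_{01},b_0,f\circ Fg),\qquad
\partial_0z\simeq\Cof(\varepsilon\circ Lg),
\end{equation}
the first formula being read off from the top row.

By \eqref{eq:row}, $z$ amounts to its first row. That is,
$z\mapsto(g,\partial_1z)$ is an equivalence from $S_2(F)$ to
$\Fun(\Delta^1,\A)\times_\A\E$. Since $\partial_1z$ is the edge $\{0,2\}$, and
$R:\B\to\M$ is an equivalence, we get
\[
S^\M_2(F)\ \simeq\ \Fun(\Delta^1,\A)\times_\A\M\ \simeq\ \E'.
\]
Substitute $\partial_1z=Rb$ in \eqref{eq:faces}. Then $\partial_2$ becomes the
equivalence \eqref{eq:transp}, and $\partial_0\simeq\tau\circ\partial_2$ by the
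definition \eqref{eq:tau}. So $\partial_0$ is an equivalence by Proposition
\ref{prop:tau}. \qed

\paragraph{Naturality.}
Let $F':\A'\to\B'$ be another spherical functor, with right adjoint $G'$. Let
$U:\A\to\A'$ and $V:\B\to\B'$ be exact functors with $VF=F'U$, such that the
induced transformation $UG\to G'V$ is invertible. Its value at $b$ is the
transpose of $Vc_b$, so the map $S_\bullet(F)\to S_\bullet(F')$ preserves the
markings. It therefore induces a paracyclic map
$\wt S_\bullet(F)\to\wt S_\bullet(F')$, strictly compatible with $\pi$ and with
composition.

Note also that each $\wt S_n(F)$ is stable. All paracyclic operators are exact,
since $\Lambda_\infty$ is generated by $\Delta$ and automorphisms.

\paragraph{The rotation in low degrees.}

\begin{exa}
The automorphism $i\mapsto i+1$ of $\co n$ shifts the strings \eqref{eq:strings}
by one step. On $S_n(F)$ it thus acts by $\partial_0\circ\partial_{n+1}^{-1}$, in
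the notation of \eqref{eq:span}. By the above proof this is $T_\B[1]$ for $n=0$
and $\tau$ for $n=1$, in agreement with \cite[\S3.2]{DKSS}. The functor $\A\to0$ is
spherical, and for it we get a paracyclic structure on $S_\bullet\A$ with
$\tau=[1]$, as in \cite{Lu}.
\end{exa}

\subsection{The case of a $4$-periodic semiorthogonal decomposition}

It remains to translate Theorem \ref{thm:main} into the second form in which the
result is stated in \cite{DKSS}.

\paragraph{The gluing functor.}
Let $\C$ be a stable $\infty$-category. A \emph{semiorthogonal decomposition}
(SOD) of $\C$ is a pair $(\mathcal U,\mathcal V)$ of strictly full stable
subcategories such that $\Ext^*(v,u)=0$ for $u\in\mathcal U$, $v\in\mathcal V$,
and every $x\in\C$ lies in an exact triangle $v\to x\to u$ with such $u,v$. Then
$x\mapsto u$ is left adjoint to the inclusion of $\mathcal U$, and $x\mapsto v$ is
right adjoint to that of $\mathcal V$. It is classical \cite[\S1]{BK} that the
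functors $\h\mathcal U\to\h\C/\h\mathcal V$ and $\h\mathcal V\to\h\C/\h\mathcal U$
to the Verdier quotients of the homotopy category are equivalences.

Fix an SOD $(\A,\B)$ which is \emph{$4$-periodic}, so that there are further SODs
$(\B,\A')$, $(\A',\B')$ and $(\B',\A)$. Let $\ell:\C\to\B$ be the left adjoint and
$r:\C\to\A$ the right adjoint of the inclusion. The cofiber of $x\to\ell x$ lies in
$\A'$, and that of $rx\to x$ lies in $\B'$. The \emph{gluing functor}
$F=\ell|_\A$ has the right adjoint $G=r|_\B$. The following fact goes back to
Halpern-Leistner and Shipman \cite{HLS}.

\begin{lem}\label{lem:hls}
The functor $F$ is spherical.
\end{lem}

\pf Equivalences among exact functors are detected on homotopy categories. In the
cyclic sequence $\A,\B,\A',\B'$, both neighbors of any term map by equivalences to
the Verdier quotient by that term. So for exact functors with values in either
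neighbor, being an equivalence can be tested modulo that term.

The unit fits into a natural factorization $a\to r\ell a\to\ell a$. The functor
$H:\A\to\A'$, $Ha=\Cof\{a\to\ell a\}$, agrees with $[1]$ modulo $\B$, so it is an
equivalence. The induced map $T_\A a\to Ha$ has cofiber
$\Cof\{r\ell a\to\ell a\}\in\B'$. So $T_\A$ agrees with $H$ modulo $\B'$, and is an
equivalence.

Likewise the counit fits into $rb\to\ell rb\to b$. The functor $H':\B\to\B'$,
$H'b=\Fib\{rb\to b\}$, agrees with $[-1]$ modulo $\A$, and the map $H'b\to T_\B b$
has fiber $\Fib\{rb\to\ell rb\}\in\A'$. So $H'$ and $T_\B$ are equivalences. \qed

\paragraph{The S-construction of an SOD.}
The $\infty$-category $S_n(\C;(\A,\B))$ of \cite[\S3.1]{DKSS} is the full
subcategory of $\Fun(\Ar([n]^\rhd),\C)$ on the diagrams $Y$ such that
\[
Y|_{\Ar([n])}\in S_{[n]}\A,\qquad Y(i,\infty)\in\B\ \text{ for all }i,\qquad
\ell\circ Y\in S_{[n]^\rhd}\B .
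\]
The last condition is expressed there by ``relative pushout squares'', which are
the squares that become biCartesian under $\ell$. We have a morphism of simplicial
$\infty$-categories
\[
\Phi:S_\bullet(\C;(\A,\B))\longrightarrow S_\bullet(F),\qquad
Y\mapsto\bigl(Y|_{\Ar([n])},\ \ell\circ Y\bigr).
\]

\begin{lem}\label{lem:Phi}
$\Phi$ is an equivalence in each degree.
\end{lem}

\pf Let $\chi\subset\C\times\Delta^1$ be the full subcategory spanned by
$\A\times\{0\}$ and $\B\times\{1\}$. Let $\Gamma\to\Delta^1$ be the Grothendieck
construction of $F$, see \cite[\S3.2.5]{HTT}. It is an $\infty$-category, and for
a simplicial set $W$ over $\Delta^1$ with fiber $W_0$ over $0$, a map $W\to\Gamma$
over $\Delta^1$ is a pair of maps $W_0\to\A$, $W\to\B$ compatible via $F$. So the
formula $Y\mapsto(Y|_{W_0},\ell\circ Y)$ defines a functor $\chi\to\Gamma$ over
$\Delta^1$.

On the fibers this functor is $\Id_\A$ and $\ell|_\B$. On mapping spaces from the
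first fiber to the second it is $\ell:\Map_\C(a,b)\to\Map_\B(\ell a,\ell b)$. All
of these are equivalences, so $\chi\to\Gamma$ is an equivalence between
isofibrations over $\Delta^1$. Hence
$\Fun_{\Delta^1}(W,\chi)\to\Fun_{\Delta^1}(W,\Gamma)$ is an equivalence. Take
$W=\Ar([n]^\rhd)$ with $W_0=\Ar([n])$. Then $S_n(F)$ is a strictly full
subcategory of the target, and $S_n(\C;(\A,\B))$ is its preimage. \qed

\medskip

The marking $\Phi^{-1}(\M)$ consists of the edges for which the arrow $a\to b$
given by $Y(0,1)\to Y(0,\infty)$ is \emph{Cartesian}, i.e., induces equivalences
$\Map_\C(a',a)\to\Map_\C(a',b)$ for all $a'\in\A$. It depends on the SOD alone.

\begin{thm}\label{thm:sod}
Let $(\A,\B)$ be a $4$-periodic SOD of a stable $\infty$-category $\C$. The
Cartesian edges form a perfect marking of $S_\bullet(\C;(\A,\B))$. Hence this
simplicial $\infty$-category has a natural paracyclic lift
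$\wt S_\bullet(\C;(\A,\B))$.
\end{thm}

\pf The functors \eqref{eq:span} are equivalences by Theorem \ref{thm:main} and
Lemmas \ref{lem:hls} and \ref{lem:Phi}. They are isofibrations, being restriction
functors between strictly full subcategories of diagram categories. So Proposition
\ref{prop:crit} applies. \qed

\paragraph{Comparison with the original model.}

\begin{rem}
The marking determines the paracyclic structure in the following sense. Let $\M$
be a perfect marking of $X_\bullet$. Let $Z_\bullet$ be a paracyclic
$\infty$-category with a degreewise equivalence
$\varphi:Z_\bullet|_{\Delta^{\mathrm{op}}}\to X_\bullet$. Assume that
$\varphi(e^*Z_0)\subset\M$, where $e:\co1\to\co0$ is given by $e(0)=0$, $e(1)=1$.
The $k$-simplices of $K_n$ are the same as the morphisms $s:\co k\to\co n$, and
the long edges are those which factor through $e$. So $z\mapsto(\varphi(s^*z))_s$
is a paracyclic map $Z_\bullet\to\wt X_\bullet$. Its composite with $\pi$ is
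$\varphi$, so it is a degreewise equivalence.

For the model of \cite[Def.~3.2.4]{DKSS}, the assumption on $e$ is condition (7)
of that definition, and $\varphi$ is the equivalence of \cite[Th.~3.2.5]{DKSS}.
(The zero entry at $(\infty,\infty)$ is omitted in that model, which is harmless.)
So the paracyclic structure obtained here is equivalent to the original one. This
comparison is the only place where that model, or any theorem about it, is used.
\end{rem}


\end{document}
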